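\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1.2}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\push}{push}

\title[Arbitrary Spectra of Limit Models]{Arbitrary Spectra of Limit Models in Stable Abstract Elementary Classes}
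\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which patterns of isomorphism can occur among the limit models of an abstract elementary class that has amalgamation and is stable in a cardinal $\mu=\mu^{\aleph_0}$. All of them can.

\begin{maintheorem}
Let $\mu=\mu^{\aleph_0}$ be infinite and let $E$ be any equivalence relation on the infinite regular cardinals $\leq\mu$. There is an abstract elementary class $\K$ with $\LS(\K)=\mu$ such that
\begin{enumerate}
\item $\K$ is stable in $\mu$ and has amalgamation, joint embedding, and no maximal model of cardinality $\mu$;
\item a $(\mu,\theta)$-limit model and a $(\mu,\delta)$-limit model are isomorphic if and only if $\cf(\theta)\mathrel{E}\cf(\delta)$;
\item every model of cardinality $\mu$ is a limit model, $\K$ is categorical in $\mu^+$, and $\K$ has no larger model;
\item $\kappa^*_\mu(\K)=\infty$.
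\end{enumerate}
\end{maintheorem}

This refutes the interval conjecture of Boney and VanDieren. It also shows that a class with only one limit model of cardinality $\mu$, up to isomorphism, need not be $\mu$-superstable.
\end{abstract}

\maketitle

\section{Introduction}

When an abstract elementary class (AEC) is studied in a single cardinal $\mu$, limit models take the place of saturated models. Under amalgamation, joint embedding, no maximal models and stability in $\mu$, there is a $(\mu,\delta)$-limit model for every limit ordinal $\delta<\mu^+$, and its isomorphism type depends only on $\cf(\delta)$. Isomorphism of limit models thus induces an equivalence relation on the regular cardinals $\leq\mu$. We call it the \emph{spectrum of limit models}.

The early work on this relation looked for conditions under which it has one class \cite{ShVi, gvv, Va}. Boney and VanDieren \cite{BV} opened the strictly stable case. Assuming continuity and symmetry of non-splitting, they showed that the regular cardinals at or above the local character cardinal $\kappa^*_\mu(\K)$ are all equivalent. Beard \cite{Be2} extended this to other independence relations. For first-order theories \cite{Be1}, and for $\aleph_0$-tame AECs with a well-behaved independence relation (Beard and Mazari-Armida \cite{BM}), the spectrum is known completely. The cardinals from a local character threshold upward form one class, and each smaller cardinal is alone in its class. Boney and VanDieren proposed that this picture should follow, at least in part, from stability.

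\begin{conjecture}[{\cite[Conjecture 1.1]{BV}}]\label{conj}
Let $\K$ be an AEC that is stable in $\mu$ and has amalgamation in $\mu$. Then the regular $\alpha<\mu^+$ for which the $(\mu,\alpha)$-limit and the $(\mu,\mu)$-limit are isomorphic form a non-trivial interval of regular cardinals, whose least member is $\kappa^*_\mu(\K)$.
\end{conjecture}

We prove in ZFC that, when $\mu^{\aleph_0}=\mu$, these hypotheses put no restriction at all on the spectrum.

\begin{theorem}\label{main}
Let $\mu=\mu^{\aleph_0}$ be infinite and let $E$ be any equivalence relation on the infinite regular cardinals $\leq\mu$. There is an abstract elementary class $\K$ with $\LS(\K)=\mu$ such that
\begin{enumerate}
\item $\K$ is stable in $\mu$ and has amalgamation, joint embedding, and no maximal model of cardinality $\mu$;
\item a $(\mu,\theta)$-limit model and a $(\mu,\delta)$-limit model are isomorphic if and only if $\cf(\theta)\mathrel{E}\cf(\delta)$;
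\item every model of cardinality $\mu$ is a limit model, $\K$ is categorical in $\mu^+$, and $\K$ has no larger model;
\item $\kappa^*_\mu(\K)=\infty$.
\end{enumerate}
\end{theorem}

So the set in Conjecture \ref{conj} can be any set of regular cardinals $\leq\mu$ that contains $\cf(\mu)$. For $\mu\geq\aleph_3$, the limits of lengths $\omega$ and $\omega_2$ can be one model while those of lengths $\omega_1$ and $\omega_3$ are another. Every spectrum is also realized by a class with a monster model (Remark \ref{monster}).

The case where $E$ has one class has further consequences. In tame AECs, having a unique limit model in all large cardinals is one of the equivalent definitions of superstability \cite{grva}, and there is a local result in the same direction under a tameness hypothesis \cite[12.1]{Vas}. Theorem \ref{main} gives a class that is stable and even categorical in $\mu$, but in which non-splitting fails local character at every cofinality.

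That class also bears on the existence of larger models. Grossberg's question, in the form stated in \cite{MVY} (see also \cite[Problems 4 and 5]{sh576}), asks whether categoricity in $\mu$ and $\mu^+$ yields a model of cardinality $\mu^{++}$. Mazari-Armida, Vasey and Yang \cite{MVY} obtain such a model from amalgamation, no maximal models, stability, and continuity of non-splitting in $\mu$. Our class shows that continuity cannot be dropped, even if categoricity in $\mu$ and $\mu^+$ is added. Since the class has just two models up to isomorphism, it also shows that failure of continuity does not by itself give the nonstructure hoped for in \cite[Section 2]{BV}. We can say exactly where such examples exist.

\begin{corollary}\label{cor}
The following are equivalent for an infinite cardinal $\mu$.
\begin{enumerate}
\item $\mu^{\aleph_0}=\mu$.
\item Some AEC with $\LS(\K)\leq\mu$ satisfies Theorem \ref{main}(1), has exactly one limit model of cardinality $\mu$ up to isomorphism, and has no model of cardinality $\mu^{++}$.
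\item Some AEC as in (2) is categorical in $\mu$ and $\mu^+$.
\end{enumerate}
\end{corollary}

Two comments on scope are needed. First, our classes have $\LS(\K)=\mu$, which the local setting of \cite{BV} allows. Second, Theorem \ref{main} concerns isomorphism of models, as in the wording of the conjecture. One can ask instead for an isomorphism over a common base. In our classes, limit models of different cofinalities are never isomorphic over a base (Remark \ref{base}), so the two notions of uniqueness are different. We do not know which equivalence relations can be realized over a base.

The construction begins with a linear order of cardinality $\mu^+$ whose initial segments are classified by their cofinalities. We attach a set $M_t$ to each point $t$ and freely add bijections between the $M_t$ whose cofinalities are to be identified. The difficulty is that isomorphisms in an AEC are determined by finitary relations, so limits of longer and longer words in these bijections may become isomorphisms too. Most of the proof consists in excluding them. L\"ucke and Shelah \cite{LuSh} bound word length in inverse limits of free groups by countable directedness, and we borrow that idea. It is not sufficient here, because a countable subset of a $(\mu,\omega)$-limit model need not lie in any term of the witnessing chain. We also use coverings by reduced words, as in \cite{Se}, and a device modeled on the Magnus embedding \cite{Mag}.

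Section \ref{background} reduces the problem to building one structure of cardinality $\mu^+$ and describes the linear order. Section \ref{automata} builds the structure. Section \ref{paths} determines the isomorphisms between its pieces; the key step is Theorem \ref{bounded}. Section \ref{spectra} proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Background}\label{background}

We follow \cite{Ba} for AECs and Galois types. For $M\prec_\K N$ in $\K_\mu$, the model $N$ is \emph{universal over} $M$, written $M\prec_u N$, if every extension of $M$ in $\K_\mu$ embeds into $N$ over $M$. For a limit ordinal $\delta<\mu^+$, a \emph{$(\mu,\delta)$-limit model over $M$} is the union of a continuous $\prec_u$-increasing chain of length $\delta$ that starts at $M$. Under amalgamation and stability in $\mu$, every member of $\K_\mu$ has a universal extension \cite[Chapter 10]{Ba}.

A type $p\in\gaS(M)$ \emph{$\mu$-splits} over $N$ if there are $N_1,N_2\in\K_\mu$ with $N\prec_\K N_i\prec_\K M$ and an isomorphism $h:N_1\to N_2$ over $N$ such that $h(p\rest N_1)\neq p\rest N_2$.

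\begin{definition}[{\cite[Definition 2.1]{BV}}]
Say that non-splitting has \emph{local character at} a regular $\alpha\leq\mu$ if, whenever $\langle M_i\mid i<\alpha\rangle$ witnesses that $M$ is a $(\mu,\alpha)$-limit model, each non-algebraic $p\in\gaS(M)$ does not $\mu$-split over some $M_i$. Then $\kappa^*_\mu(\K)$ is the least regular $\kappa\leq\mu$ such that this holds at every regular $\alpha\in[\kappa,\mu]$, and is $\infty$ if there is no such $\kappa$.
\end{definition}

A $\mu$-superstable class has $\kappa^*_\mu(\K)=\omega$. Our classes will come from the following lemma.

\begin{lemma}\label{cones}
Let $\M$ be a structure of cardinality $\mu^+$ in a relational vocabulary of size at most $\mu$. Let $P$ be a nonempty family of substructures of cardinality $\mu$ such that
\begin{enumerate}
\item for $M\in P$, the \emph{cone} $\{N\in P\mid M\subseteq N\}$ is linearly ordered by inclusion, is closed under nonempty unions of at most $\mu$ members, and has union $\M$;
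\item every isomorphism between members of $P$ extends to an automorphism of $\M$ that permutes $P$.
\end{enumerate}
Put $\bar P=P\cup\{\M\}$. Let $\K$ consist of the isomorphic copies of members of $\bar P$. For a substructure $M$ of $N\in\K$, let $M\prec_\K N$ mean that some isomorphism of $N$ onto a member of $\bar P$ maps $M$ onto a member of $\bar P$.

Then $\K$ is an AEC with $\LS(\K)=\mu$, amalgamation and joint embedding. Moreover, if $M\prec_\K N$, then each isomorphism of $M$ onto a member of $\bar P$ extends to an isomorphism of $N$ onto a member of $\bar P$.
\end{lemma}

\begin{proof}
A nonempty subchain of a cone either has union $\M$ or is bounded in the cone. In the second case it has a cofinal subset of size at most $\mu$. So $\bar P$ is closed under unions of chains. Also, each subset of $\M$ of size at most $\mu$ lies in a member of any given cone.

Let $f\in\Aut(\M)$ and $M\in P$. Closing off in $\omega$ steps gives $N\in P$ with $M\subseteq N=f[N]$. Applying (2) to $f\rest N$ shows that $f[M]\in P$. Thus all automorphisms permute $P$, and ``some isomorphism'' can be replaced by ``every isomorphism'' in the definition of $\prec_\K$. Transitivity, coherence, smoothness and the L\"owenheim--Skolem axiom follow at once.

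For the last assertion, map $N$ onto any member of $\bar P$ and correct the map on $M$ by an automorphism of $\M$. This assertion gives amalgamation. It also lets us copy any continuous $\prec_\K$-chain into $\bar P$ by recursion, which gives the union axiom. Every model embeds in $\M$, so joint embedding holds.
\end{proof}

In this class a $\K$-embedding of $\M$ is always onto. Hence the Galois types over $M\in P$ are the orbits of $\Aut_M(\M)$.

\begin{assumption}
Until Proposition \ref{converse}, $\mu=\mu^{\aleph_0}$ is infinite and $E$ is a fixed equivalence relation on the infinite regular cardinals $\leq\mu$.
\end{assumption}

Order $J={}^{\omega}\mu$ and $\LL=\mu^+\times J$ lexicographically, and let $H=\Aut(\LL,<)$. The order $\LL$ has cofinality $\mu^+$ and a least element $0$, and its proper initial segments have size at most $\mu$. Minimizing one coordinate at a time shows that nonempty sets have infima, so bounded sets have suprema. For $t>0$ write $\cf(t)$ for the cofinality of $[0,t)$.

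\begin{lemma}\label{line}\mbox{}
\begin{enumerate}
\item $[t,\infty)\cong\LL$ for all $t$. Every nonempty interval $[a,b)$ begins with a copy of $J$.
\item If $t,u>0$ and $\cf(t)=\cf(u)$, then $[0,t)\cong[0,u)$. Every such isomorphism extends to a member of $H$.
\item Every interval $(a,b)$ with $a<b$ contains points of each infinite regular cofinality $\leq\mu$.
\item If $a<b$ and $t\in\LL$, some $h\in H$ fixes $[0,a)$ pointwise and has $h(t)<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha J$ for the ordered sum of $\alpha$ copies of $J$, so that $\mu J\cong J$.

(1) For $f\in J$, the sequences above $f$ that first differ from it at $n$ form a copy of $\mu J$. So the final segment of $J$ starting at $f$ has order type $1+\sum_{\omega^*}J$, whatever $f$ is. Taking $f$ least, we see that this is the order type of $J$. Hence $[t,\infty)\cong\LL$. If $b>0$, the points beginning with a long enough string of zeros form an interval $[0,b')\cong J$ with $b'\leq b$. The statement for $[a,b)$ follows, and in particular $\LL$ is dense.

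(2) Call an order $I$ \emph{short} if $I+J\cong J$. Finite sums of short orders are short. The orders $\{f'\in J\mid f'<f\}$ are short by (1). The orders $\alpha J$ for $\alpha\leq\mu$ are short because $\mu J\cong J$ and $\alpha+\mu=\mu$ for $\alpha<\mu$. If $\kappa$ is an infinite cardinal and each $I_i$ is short, regrouping within each block of $\omega$ summands gives
\[
\sum_{i<\kappa}(J+I_i)\cong\kappa J. \tag{$*$}
\]
A limit ordinal $\alpha<\mu^+$ is a sum of $\cf(\alpha)$ ordinals of the form $1+\beta$ with $\beta<\alpha$. So by induction and $(*)$, $\alpha J$ is short for all $\alpha<\mu^+$. Thus every $[0,t)$ is short. By (1), every nonempty $[a,b)$ has the form $J+I$ with $I$ short. Cutting $[0,t)$ along a continuous cofinal sequence and applying $(*)$, we get $[0,t)\cong\cf(t)J$. Isomorphisms extend by (1).

(3) The order $J\cong\mu J$ has points of all these cofinalities. Now use (1).

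(4) We may assume $t>a$. Choose $t'\in(a,b)$ with $\cf(t')=\cf(t)$. By (1) and (2), $[a,t)\cong[a,t')$ and $[t,\infty)\cong[t',\infty)$.
\end{proof}

For each regular $\kappa\leq\mu$ fix $t_\kappa\in\LL$ of cofinality $\kappa$. An \emph{edge} is a pair $e=(\kappa,\theta)$ of distinct $E$-equivalent cardinals. Put $\bar e=(\theta,\kappa)$ and $t_e=t_\kappa$. Fix order isomorphisms
\[
\iota_e:[t_e,\infty)\to[t_{\bar e},\infty)\qquad\text{with }\iota_{\bar e}=\iota_e^{-1}.
\]
Note that $\cf(\iota_e(u))\mathrel{E}\cf(u)$ for all $u\geq t_e$.

\section{Automata}\label{automata}

The elements of our structure will be states of machines that hold countably many points of $\LL$. On crossing an edge $e$, a machine may rewrite what it holds below $t_e$, but it must carry the rest along $\iota_e$.

A \emph{move} is a strictly increasing partial function from $\LL$ to $\LL$. An \emph{$e$-move} is a move extending the identity on $[0,t_e)$. For an $e$-move $j$, let $j^e$ be the $\bar e$-move that is $\iota_ej\iota_e^{-1}$ on $[t_{\bar e},\infty)$.

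\begin{definition}
An \emph{automaton} is a set $Y$ of \emph{states} with the following data.
\begin{enumerate}
\item[(A1)] Each $y\in Y$ has a countable \emph{support} $\supp y\subseteq\LL$. It is either empty or has a greatest element, the \emph{height} $\hgt y$. If it is empty we put $\hgt y=-\infty$. For each $t\in\LL$, at most $\mu$ states have height $<t$.
\item[(A2)] For each move $j$ defined on $\supp y$ there is a state $jy$ with support $j[\supp y]$. This action respects identities and composition, and $jy=j'y$ if and only if $j$ and $j'$ agree on $\supp y$.
\item[(A3)] For each edge $e$ there is a permutation $\varphi_e$ of $Y$, with $\varphi_{\bar e}=\varphi_e^{-1}$, such that
\[
\supp(\varphi_ey)\cap[t_{\bar e},\infty)=\iota_e\bigl[\supp y\cap[t_e,\infty)\bigr]
\]
and $\varphi_e(jy)=j^e(\varphi_ey)$ for each $e$-move $j$ defined on $\supp y$.
\end{enumerate}
\end{definition}

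The \emph{$e$-view} of $y$ is the set of its images under $e$-moves. The $e$-views partition $Y$, and there are at most $\mu$ of them by (A1) and Lemma \ref{line}(4). The \emph{letter} $[e,y]$ is the pair consisting of $e$ and the $e$-view of $y$. Its inverse is $[\bar e,\varphi_ey]$, which is well defined by (A3). Words in these letters are reduced as in a free group. The letter $[e,y]$ is \emph{low} if $\hgt y<t_e$. In that case the view is just $\{y\}$.

A \emph{path} from $y$ applies in succession
\[
j_0,\ \varphi_{e_1},\ j_1,\ \dots,\ \varphi_{e_n},\ j_n,
\]
where each $j_k$ is a move defined on the support of the current state. The applications of the $\varphi_{e_k}$ are its \emph{steps}. Its \emph{trace} is the word $[e_1,y_1]\cdots[e_n,y_n]$, where $y_k$ is the state to which $\varphi_{e_k}$ is applied. Reversing a path inverts its trace.

By (A2), the letters of steps $k$ and $k+1$ are inverse exactly when $e_{k+1}=\bar e_k$ and $j_k$ agrees with an $\bar e_k$-move on the current support. In that case (A3) lets us replace $\varphi_{e_k},j_k,\varphi_{e_{k+1}}$ by one move. This proves:

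\begin{lemma}\label{shorten}
If there is a path from $y$ to $y'$ with trace $w$, then there is one whose trace is the reduction of $w$.
\end{lemma}

A \emph{projection} is a map $\pi$ between automata that satisfies $\supp\pi(z)\subseteq\supp z$ and commutes with moves and with each $\varphi_e$. We say that $z$ \emph{refines} $y$, and write $z\geq y$, if some projection sends $z$ to $y$. A path from $z$ then projects to a path from $y$, and its trace projects letter by letter. The \emph{$y$-depth} of the path after $k$ steps is the length of the reduction of the first $k$ projected letters. By Lemma \ref{shorten}, the projected state at that time can be reached from $y$ in that many steps.

There are two basic automata. The \emph{trivial automaton} has one state, with empty support. The \emph{point automaton} has state set $\LL$, with $\supp p=\{p\}$ and $jp=j(p)$. In it, $\varphi_e$ is the union of $\iota_e$ and a bijection $[0,t_e)\to[0,t_{\bar e})$, chosen so that $\varphi_{\bar e}=\varphi_e^{-1}$. We obtain further automata by four constructions.

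\subsection*{Products}
Let $\langle Y_i\rangle$ be a finite or countable sequence of automata. Moves and the $\varphi_e$ act coordinatewise on sequences $\langle y_i\rangle$, and the support of a sequence is the union of the supports of its terms. The states of the \emph{product} are the sequences from which every path leads to a sequence whose support is empty or has a greatest element. For a finite product this is no restriction. A state of a product refines each of its coordinates.

\subsection*{Stacks}
A \emph{program} is a partial sequence $\bar p=\langle p_m\rangle$, indexed by positive integers, of points in $\bigcup_e[0,t_e)$. Given an automaton $Y$, consider triples $(y,S,\sigma)$. Here $y\in Y$, the set $S\subseteq\LL$ is finite, and the \emph{stack} $\sigma$ is a finite sequence of entries $(e,V)$, where $V$ is the $e$-view of some pair $(y',S')$. The support of the triple is $\supp y\cup S$. Moves act on $y$ and $S$ and leave $\sigma$ alone. Define
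\[
\push_e(y,S,\sigma)=\bigl(\varphi_ey,\ \iota_e[S\cap[t_e,\infty)]\cup Q,\ \sigma^\frown(e,V)\bigr).
\]
Here $V$ is the $e$-view of $(y,S)$. With $m=|\sigma|+1$, the set $Q$ is $\{p_m\}$ if $p_m$ is defined and $p_m<t_{\bar e}$, in which case we say that the push \emph{places} $p_m$. Otherwise $Q=\emptyset$.

The map $\push_e$ is injective, since $V$ determines $S\cap[0,t_e)$. It satisfies the two equations in (A3), so its range is invariant under $\bar e$-moves.

Let $Y[\bar p]$ be the least set of triples that contains all $(y,\emptyset,\langle\rangle)$, is closed under moves, and contains $\push_e(s)$ whenever it contains $s$ and $s\notin\operatorname{ran}\push_{\bar e}$. Put
\[
\varphi_e(s)=\begin{cases}\push_{\bar e}^{-1}(s)&\text{if }s\in\operatorname{ran}\push_{\bar e}\quad\text{(a \emph{pop})},\\ \push_e(s)&\text{otherwise\quad(a \emph{push})}.\end{cases}
\]
Suppose that a state $s$ equals $\push_{\bar e}(s')$. By construction $s$ is the image under a move of $\push_{\bar e}(s'')$, for some state $s''\notin\operatorname{ran}\push_e$. Comparing stacks shows that $s'$ is the image of $s''$ under an $\bar e$-move. So $s'$ is a state and $s'\notin\operatorname{ran}\push_e$. It follows that $\varphi_e$ and $\varphi_{\bar e}$ are inverse permutations of $Y[\bar p]$. Thus $Y[\bar p]$ is an automaton, and it projects to $Y$. Each step changes the length of the stack by one.

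For the empty program we call this automaton the \emph{recorder} of $Y$, and write $\tilde y$ for its state $(y,\emptyset,\langle\rangle)$. Along a path from $\tilde y$, the stack is the reduced trace of the projected path from $y$.

\subsection*{Switches}
Let $Y,Z$ be automata, let $e$ be an edge, and let $a\in Y$ and $b\in Z$ have height $<t_{\bar e}$. The states of the \emph{switch} for $(e,a,b)$ are the pairs $(y,C)$ with $y\in Y$ and $C\subseteq Z$ finite. Supports are unions and moves act elementwise. (A2) holds because an order automorphism of finite order is the identity.

Let $\tau$ be the involution that sends each $(a,C)$ to $(a,C\mathbin{\triangle}\{b\})$ and fixes all other states. An $e$-step applies $\varphi_e$ elementwise and then applies $\tau$. An $\bar e$-step is the inverse of this, and all other edges act elementwise. Since $\tau$ commutes with $\bar e$-moves and changes supports only below $t_{\bar e}$, (A3) holds. The switch projects to $Y$.

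\subsection*{Caps}
Let $Y,Z$ be automata. The states of their \emph{cap} are the pairs $(y,z)\in Y\times Z$ with $\hgt z\leq\hgt y$, together with spare states $(y,\xi)$ for $y\in Y$ and $\xi<\mu$. The coordinate $\xi$ has empty support and is fixed by moves.

If $\hgt y\geq t_e$, then $\varphi_e$ acts coordinatewise and fixes $\xi$. If $\hgt y<t_e$, we put $\varphi_e(y,z)=(\varphi_ey,\varphi_ez)$ whenever the right side is a state. This leaves exactly $\mu$ states over $y$, and $\mu$ states over $\varphi_ey$, unmatched. We match them arbitrarily and use the inverse matching for $\bar e$. Only low letters are affected by this choice, so (A3) holds. The cap projects to $Y$, and this projection preserves heights.

\medskip
The next lemma says that a single point is enough to keep a stack from popping.

\begin{lemma}\label{witness}
Let $\ell,\ell'$ be letters of an automaton $Y$ with $\ell'\neq\ell^{-1}$, and let $e$ be the edge of $\ell$. There is $p<t_{\bar e}$, called a \emph{witness} for $(\ell,\ell')$, with the following property. Suppose that a path projects both to $Y$ and to a stack automaton, and that two consecutive steps have letters $\ell,\ell'$ in $Y$. If the first of them is a push that places $p$, then the second is a push.
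\end{lemma}

\begin{proof}
After the first step, $p$ is the least point of $S$. The second step can be a pop only if its edge is $\bar e$ and $p$ is again the least point of $S$, so that the intervening move fixes $p$. We may therefore assume that $\ell^{-1}=[\bar e,y]$ and $\ell'=[\bar e,jy]$ for some $y$ and $j$, since otherwise any $p$ will do.

The two views differ. So either $j$ moves a point $p\in\supp y$ below $t_{\bar e}$, or $j$ sends a point $q\in\supp y$ with $q\geq t_{\bar e}$ to a point $p<t_{\bar e}$. Choose such a $p$.

Now let $y_1$ be the state in $Y$ after the first step of the given path, and let $j_1$ be the intervening move. There are $\bar e$-moves $k,k'$ with $y_1=ky$ and $j_1y_1=k'jy$. By (A2), $j_1k=k'j$ on $\supp y$. In the first case $j_1(p)=k'j(p)\neq p$. In the second case $j_1(k(q))=p$ and $k(q)\neq p$, so again $j_1(p)\neq p$.
\end{proof}

We can now define the structure. Close the two basic automata under the four constructions, choosing one cap for each pair. The process ends after $\omega_1$ stages. As $\mu^{\aleph_0}=\mu$, it yields at most $\mu$ automata, and from now on all states belong to these. Let $\Gamma$ be the free product of $H$ with the group generated by the symbols $\varphi_e$ subject only to $\varphi_{\bar e}=\varphi_e^{-1}$. It acts on every automaton.

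Let $\M$ be the disjoint union of the automata, with one relation for each $\Gamma$-orbit of finite tuples. For $0<t\in\LL$ let
\[
M_t=\{y\in\M\mid\hgt y<t\},
\]
and let $M_\infty=\M$. Then $\|M_t\|=\mu$ for $t\in\LL\setminus\{0\}$, and $\|\M\|=\mu^+$. By Lemma \ref{line}(4) every orbit has a representative in a fixed $M_t$, so the vocabulary has size at most $\mu$. We have
\begin{equation}\label{transport}
h[M_t]=M_{h(t)}\quad(h\in H),\qquad\varphi_e[M_t]=M_{\iota_e(t)}\quad(t\geq t_e).
\end{equation}

\section{Reduced Paths}\label{paths}

In this section an \emph{embedding} is an embedding of structures $g:M_u\to\M$, where $0<u\leq\infty$. By the choice of vocabulary, $g$ agrees on each finite set with a member of $\Gamma$. In particular it commutes with projections. For $y\in M_u$, let $w_g(y)$ be the stack of $g(\tilde y)$. This is a reduced word, and we write $n_g(y)$ for its length. We omit the subscript when $g$ is clear.

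\begin{lemma}\label{basic}
Let $g:M_u\to\M$ be an embedding and $y,z\in M_u$.
\begin{enumerate}
\item There is a path from $y$ to $g(y)$ with trace $w(y)$. We call any such path a \emph{reduced path of $y$}.
\item If $z\geq y$, the projection of $w(z)$ reduces to $w(y)$. Hence $n(z)\geq n(y)$, and in the case of equality $w(z)$ projects letter by letter onto $w(y)$.
\item If $f:M_v\to M_u$ is an embedding and $x\in M_v$, then $w_{gf}(x)$ is the reduction of $w_f(x)\,w_g(f(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the maps lie in $\Gamma$. Writing $\gamma\in\Gamma$ as a product of generators gives a path from each state $y$ to $\gamma y$, and $w_\gamma(y)$ is its reduced trace. All three statements follow, using Lemma \ref{shorten} for (1). In general, each statement involves only finitely many values of $f$ and $g$, so we can replace these maps by members of $\Gamma$.
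\end{proof}

The function $n_\gamma$ is bounded for every $\gamma\in\Gamma$. The main point of the construction is that isomorphisms share this property.

\begin{theorem}\label{bounded}
If $g:M_u\to M_t$ is an isomorphism, then $n_g$ is bounded.
\end{theorem}

We first prove a lemma about arbitrary embeddings. It produces a state $x$ such that refining $x$ cannot insert anything into the second half of its word.

\begin{lemma}[Stable ending lemma]\label{ending}
Let $g:M_u\to\M$ be an embedding and $y\in M_u$. There is $x\geq y$ in $M_u$ such that, with $r=\lfloor n(x)/2\rfloor+1$, the following holds for every $z\geq x$ in $M_u$. If a reduced path of $z$ has $x$-depth $r$ after $k$ steps, then
\[
n(z)-k\leq n(x)-r.
\]
In particular, if $n(x)\geq r$, the last $n(x)-r$ letters of $w(z)$ project onto the last $n(x)-r$ letters of $w(x)$.
\end{lemma}

\begin{proof}
For $r\geq1$, call a refinement $x'\geq x$ \emph{$r$-mild} if every state reached from $x'$ in fewer than $r$ steps has the same height as its projection. This relation is transitive. It implies $\hgt x'=\hgt x$, so $x'\in M_u$ if $x\in M_u$.

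\medskip\noindent
{\bf Claim 1:} There is $x\geq y$ in $M_u$ such that $n(x')=n(x)$ for every $r$-mild $x'\geq x$, where $r=\lfloor n(x)/2\rfloor+1$.

\smallskip
If not, we get $y=x_0\leq x_1\leq\cdots$ with $n(x_i)$ strictly increasing and $x_{i+1}$ an $r_i$-mild refinement of $x_i$, where $r_i\to\infty$. Follow any path from the sequence $\langle x_i\mid i<\omega\rangle$. At its end, coordinates $i$ and $i+1$ have equal heights as soon as $r_i$ exceeds the number of steps. So only finitely many heights occur, and $\langle x_i\mid i<\omega\rangle$ is a state of the product. It lies in $M_u$ and refines every $x_i$. This contradicts Lemma \ref{basic}(2) and proves the claim.

\smallskip
Fix such $x$ and $r$. From now on, \emph{mild} means an $r$-mild refinement of $x$.

\medskip\noindent
{\bf Claim 2:} Let $x'$ be mild and $z\geq x'$ in $M_u$. Suppose that the $k$th letter of $w(z)$ is low, and that the $x'$-depth of a reduced path of $z$ after $k$ steps is at least $r$. Then $n(z)<k+n(x)$.

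\smallskip
Let $e$ be the edge of step $k$. Follow the path from $\tilde x'$ and from $\tilde z$, and let $a$ and $b$ be the states of these two recorders just after step $k$. Both have height $<t_{\bar e}$. Let $x^*=(\tilde x',\emptyset)$ in the switch for $(e,a,b)$. The stack of $a$ has length at least $r$, so along a path from $x^*$ with fewer than $r$ steps the second coordinate stays empty. Hence $x^*$ is mild, and $n(x^*)=n(x)$.

Choose $\gamma\in\Gamma$ agreeing with $g$ on $x^*$ and $\tilde z$. Follow the path given by $\gamma$ from these two states at once. Write $C$ for the current second coordinate of the switch, and $s$ for the current state of the path from $\tilde z$. The first coordinate of the switch is obtained from $s$ by projecting and reducing the stack. So it equals $a$ whenever $s=b$.

It follows that the truth value of ``$s\in C$'' changes exactly when $s$ arrives at $b$ by an $e$-step or leaves $b$ by an $\bar e$-step. The view in a low letter is a single state. So these are exactly the times when the stack of $s$ passes between $w(z)\rest(k-1)$ and $w(z)\rest k$. That stack begins empty and ends as $w(z)$, so there is an odd number of such times. Therefore $g(\tilde z)$ belongs to the second coordinate of $g(x^*)$.

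On the other hand, a new member of $C$ always enters as $b$ or $\varphi_{\bar e}b$, with a stack of length at most $k$. So after any path of $m$ steps from $x^*$, all members of $C$ have stacks of length less than $k+m$. Applying this to a reduced path of $x^*$ gives $n(z)<k+n(x^*)$, as claimed.

\smallskip
Now fix $z\geq x$ in $M_u$. We write $n(z,x')$ for the value of $n$ at the product state $(z,x')$, and similarly for $w$.

\medskip\noindent
{\bf Claim 3:} The numbers $n(z,x')$, for $x'$ mild, are bounded.

\smallskip
For mild $x'$ we have $\hgt x'=\hgt x\leq\hgt z$. Let $c(x')$ be the pair $(z,x')$ regarded as a state of the cap. Along any path its height is the height of its first coordinate. So any countable sequence of states of the form $c(x')$ is a state of the product, and lies in $M_u$. By Lemma \ref{basic}(2), there is $N$ with $n(c(x'))\leq N$ for all mild $x'$.

Fix a mild $x'$ and a reduced path of $z^*=(z,x',c(x'))$. Call a step \emph{bad} if its letter is low in the first coordinate and the $x'$-depth after it is at least $r$. Let $k$ be the number of steps before the first bad one, with $k=n(z^*)$ if there is none.

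We check by induction that, through these $k$ steps, the second coordinate has height at most that of the first. A step that is not low in the first coordinate preserves this inequality by (A3). Suppose instead that the $x'$-depth after the step is less than $r$. By mildness, the second coordinate then has the height of its projection to the automaton of $x$. That state is also a projection of the first coordinate, so the inequality holds. By the definition of the cap, the third coordinate therefore remains the pair of the first two.

If there is a bad step, it follows that letter $k+1$ of $w(z^*)$ is low. By Claim 2, $n(z^*)-k\leq n(x)$, and this is trivial if there is no bad step. During the first $k$ steps the third coordinate has the same support as the whole state, so the first $k$ letters project to a reduced word in the cap. The remaining letters cancel at most $n(x)$ of them. Hence $N\geq k-n(x)$, and
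\[
n(z,x')\leq n(z^*)\leq N+2n(x).
\]
This proves Claim 3.

\medskip
Choose a mild $x'$ for which $n(z,x')$ is greatest, and put $w=w(z,x')$. Suppose that a reduced path of $z$ has $x$-depth $r$ after $k$ steps. A walk in a tree visits every vertex of the geodesic between its ends. So there is $k'$ such that the projection of $w\rest k'$ reduces to $w(z)\rest k$, and then $n(z)-k\leq|w|-k'$. The $x'$-depth along $w$ after $k'$ steps is at least $r$. Let $k_0\leq k'$ be the first time at which it equals $r$.

Define a program $\bar p$ by letting $p_{r+i}$ be a witness for letters $k_0+i$ and $k_0+i+1$ of $w$, for $0\leq i<|w|-k_0$. Leave all other terms undefined. Let $x''=(x',\emptyset,\langle\rangle)$ in the stack automaton with this program. No point is placed until the stack has length $r$, so $x''$ is mild. Since $x''\geq x'$, the choice of $x'$ implies that $w(z,x'')$ projects letter by letter onto $w$.

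Follow a reduced path of $(z,x'')$. Before step $k_0$ the second coordinate behaves as a recorder. Step $k_0$ is a push, and it brings the stack to length $r$. By Lemma \ref{witness} and induction, all later steps are pushes. So $g(x'')$ has a stack of length $r+|w|-k_0$, and
\[
r+n(z)-k\ \leq\ r+|w|-k_0\ \leq\ n(x'')\ =\ n(x).
\]

For the last assertion, take $k$ such that the projection of $w(z)\rest k$ reduces to $w(x)\rest r$. At most $n(x)-r$ letters remain. Their projection reduces to the last $n(x)-r$ letters of $w(x)$, so it is equal to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Suppose that $n=n_g$ is unbounded. By Lemma \ref{basic}(3), $w_{g^{-1}}(g(y))=w_g(y)^{-1}$. So Lemma \ref{ending}, applied to $g^{-1}$, stabilizes the beginnings of the words $w_g$. Using finite products to make $n$ large at each stage, we obtain $c_1\leq c_2\leq\cdots$ in $M_u$ with $n(c_m)\geq m$ and the following property: for all $z\geq c_m$ in $M_u$, the first $m$ letters of $w(z)$ project onto the first $m$ letters of $w(c_m)$.

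Let $p_m$ be a witness for letters $m$ and $m+1$ of $w(c_{m+1})$. Form the stack automaton with this program over the trivial automaton, and let $b$ be its state with empty stack. Apply Lemma \ref{ending} to $g$ and $b$ to get $x\geq b$ and $r$. Take $m>\max\{r,n(x)\}$ and put $z=(x,c_m)$.

Consider a reduced path of $z$. For $1\leq i<m$, its letters $i$ and $i+1$ project onto those of $w(c_{i+1})$. By Lemma \ref{witness}, the first $m$ steps of the projected path from $b$ are pushes. So after $r$ steps the $b$-depth is $r$, and hence so is the $x$-depth. Lemma \ref{ending} now gives $n(z)\leq n(x)$. But $n(z)\geq n(c_m)\geq m>n(x)$, a contradiction.
\end{proof}

Once the words have bounded length, we can remove their letters one at a time.

\begin{lemma}\label{peel}
Let $g:M_u\to\M$ be an embedding such that $n_g$ has a finite maximum $N$.
\begin{enumerate}
\item If $N=0$, there is a move $j$ with domain $[0,u)$ such that $g(y)=jy$ for all $y\in M_u$.
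\item If $g$ fixes every state with empty support, then $N=0$.
\item Suppose that $N>0$, $u<\infty$, and the range of $g$ contains every state with empty support. Then there are $h\in H$ and an edge $e$, with $h(u)\geq t_e$, such that the embedding $g'=g\circ(\varphi_eh)^{-1}$ of $M_{\iota_eh(u)}$ satisfies $n_{g'}<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $y$ is sent to $g(y)$ by a single move. Let $j$ be the restriction of $g$ to the point automaton. Considering pairs $(p,p')$ of points shows that $j$ is increasing. Considering pairs $(y,p)$ with $p\in\supp y$, and using (A2), shows that $g(y)=jy$.

For the other parts fix $z$ with $n(z)=N$. By Lemma \ref{basic}(2), all refinements of $z$ in $M_u$ have words of length $N$, and these project onto $w(z)$ letter by letter.

(2) Take the program whose $i$th term, for $1\leq i<N$, is a witness for letters $i$ and $i+1$ of $w(z)$. Let $b$ be the state with empty stack in the resulting stack automaton over the trivial automaton. Along a reduced path of $(z,b)$, every step is a push. So $g(b)$ has a stack of length $N$. As $g(b)=b$, we get $N=0$.

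(3) Let $e$ be the edge of the first letter of $w(z)$. For $y\in M_u$, let $j_y$ be the first move of a reduced path of $(z,y)$. By (A2), the first letter of $w(z,y)$ determines which points of the support are sent below $t_e$ by $j_y$, and where they are sent. Regarding points as states, put
\[
D=\{p<u\mid j_p(p)<t_e\},\qquad\alpha(p)=j_p(p)\quad(p\in D).
\]
The word $w(z,y,p)$ projects letter by letter onto both $w(z,y)$ and $w(z,p)$. Hence, for $p\in\supp y$,
\begin{equation}\label{first}
j_y(p)<t_e\iff p\in D,\qquad\text{and in that case }j_y(p)=\alpha(p).
\end{equation}
Taking $y$ to be a pair of points shows that $D$ is an initial segment and that $\alpha$ is strictly increasing.

We show that $\alpha$ maps $D$ onto $[0,t_e)$. Let $q<t_e$. Take the program whose $i$th term, for $1\leq i<N$, is a witness for letters $i$ and $i+1$ of $w(z)^{-1}$, and whose $N$th term is $q$. Let $b$ be the state with empty stack in the resulting stack automaton over the trivial automaton. Its support is empty, so $b=g(y)$ for some $y\in M_u$. Run the chosen reduced path of $(z,y)$ backward. Every step is a push, and the last one, whose edge is $\bar e$, places $q$. Thus $q\in\supp(j_yy)$, and $q\in\operatorname{ran}\alpha$ by \eqref{first}.

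So $D=[0,t')$ for some $t'\leq u$, and $\alpha$ extends to some $h\in H$ by Lemma \ref{line}(2). Then $h(u)\geq t_e$. By \eqref{first}, $[e,hy]=[e,j_yy]$ for every $y\in M_u$. Hence $w_g(y)$ is the reduction of a word of length $N$ that begins with $[e,hy]$. By Lemma \ref{basic}(3), $w_{g'}(\varphi_ehy)$ is the reduction of $[e,hy]^{-1}w_g(y)$, so its length is less than $N$.
\end{proof}

\begin{proposition}\label{rigid}
Let $t,u\in\LL\setminus\{0\}$.
\begin{enumerate}
\item If $g:M_u\to M_t$ is an isomorphism, then $g$ is the restriction of a member of $\Gamma$, and $\cf(u)\mathrel{E}\cf(t)$.
\item If $g\in\Gamma$ and $M_t\subseteq g[M_u]$, then $g[M_u]=M_{t'}$ for some $t'\geq t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $n_g$ is bounded, by Theorem \ref{bounded} in case (1). In both cases $g[M_u]$ contains all states with empty support. Applying Lemma \ref{peel}(3) finitely many times and using \eqref{transport}, we find $\gamma\in\Gamma$ and $v\in\LL$ such that
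\[
\gamma[M_u]=M_v,\qquad\cf(v)\mathrel{E}\cf(u),\qquad n_{g\gamma^{-1}}=0\text{ on }M_v.
\]
By Lemma \ref{peel}(1), $g\gamma^{-1}$ acts on $M_v$ as a move $j$ with domain $[0,v)$.

In case (1), looking at the point automaton shows that $j$ maps $[0,v)$ onto $[0,t)$. So $\cf(v)=\cf(t)$, the move $j$ extends to some $h\in H$, and $g=h\gamma\rest M_u$.

In case (2), $g\gamma^{-1}$ is a member of $\Gamma$ that fixes all states with empty support. By parts (2) and (1) of Lemma \ref{peel}, applied to $M_\infty$, it acts on all of $\M$ as a move $h$ with domain $\LL$. It permutes the point automaton, so $h\in H$. Hence $g[M_u]=h[M_v]=M_{h(v)}$.
\end{proof}

\section{Spectra of Limit Models}\label{spectra}

We now have what is needed to realize $E$ as a spectrum.

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
P=\{\gamma[M_t]\mid\gamma\in\Gamma,\ 0<t\in\LL\}.
\]
By Proposition \ref{rigid}(2), the cone above $M_t$ is $\{M_v\mid t\leq v\in\LL\}$. This is a strictly increasing chain with union $\M$. If $S\subseteq[t,\infty)$ is nonempty and $|S|\leq\mu$, then $\bigcup_{v\in S}M_v=M_{\sup S}$. Every other cone is a translate of one of these, so hypothesis (1) of Lemma \ref{cones} holds. Hypothesis (2) follows from Proposition \ref{rigid}(1). Let $\K$ be the resulting AEC. It has amalgamation, joint embedding, and no maximal model of cardinality $\mu$. Up to isomorphism, its only model of cardinality greater than $\mu$ is $\M$.

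Let $0<t<u$ in $\LL$. Every extension of $M_t$ in $\K_\mu$ is isomorphic over $M_t$ to some $M_v$. By Lemma \ref{line}(4), some $h\in H$ fixes $M_t$ pointwise and maps $M_v$ into $M_u$. Thus
\[
M_t\prec_u M_u\qquad\text{whenever }0<t<u.
\]
In particular $M_u$ realizes every type over $M_t$, so $\K$ is stable in $\mu$. This proves (1). Taking a continuous cofinal sequence below $u$, we see that $M_u$ is a $(\mu,\cf(u))$-limit model. This proves (3).

By the last assertion of Lemma \ref{cones}, a chain witnessing a $(\mu,\delta)$-limit model can be copied onto a strictly increasing chain of models $M_t$. So every $(\mu,\delta)$-limit model is isomorphic to some $M_u$ with $\cf(u)=\cf(\delta)$. By Lemma \ref{line}(2), it is therefore isomorphic to $M_{t_\kappa}$, where $\kappa=\cf(\delta)$. If $\kappa\neq\theta$ are $E$-equivalent, then $\varphi_{(\kappa,\theta)}$ maps $M_{t_\kappa}$ isomorphically onto $M_{t_\theta}$. Conversely, $M_{t_\kappa}\cong M_{t_\theta}$ implies $\kappa\mathrel{E}\theta$ by Proposition \ref{rigid}(1). This proves (2).

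For (4), let $t>0$ have any given cofinality. Regard $t$ as a state of the point automaton, and let $p=\tp(t/M_t)$. This type is non-algebraic. Given $0<v<t$, choose $h\in H$ fixing $[0,v)$ pointwise with $t'=h(t)<t$. Then $h$ maps $M_t$ onto $M_{t'}$ over $M_v$, and
\[
h(p)=\tp(t'/M_{t'}),\qquad p\rest M_{t'}=\tp(t/M_{t'}).
\]
An automorphism of $\M$ over $M_{t'}$ permutes the models $M_s$ with $s>t'$. The state $t'$ belongs to all of these models and the state $t$ does not. So the two types differ, and $p$ $\mu$-splits over $M_v$. Hence local character fails at every regular cardinal $\leq\mu$, and $\kappa^*_\mu(\K)=\infty$.
\end{proof}

\begin{remark}\label{monster}
Add to each model a second sort consisting of a pure set of cardinality at least $\mu$, and order these sets by inclusion. The new AEC has amalgamation, joint embedding, and no maximal models in any cardinality. In cardinality $\mu$, $(M',A')$ is universal over $(M,A)$ exactly when $M\prec_u M'$ and $|A'\setminus A|=\mu$. So clauses (1), (2) and (4) of Theorem \ref{main} continue to hold. If $E$ has one class, the new AEC is still categorical in $\mu$.
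\end{remark}

\begin{remark}\label{base}
Let $0<t<u$ and $t<v$. An isomorphism $M_u\to M_v$ over $M_t$ extends to an automorphism that preserves the cone above $M_t$. It induces an order isomorphism $[t,u)\cong[t,v)$, so $\cf(u)=\cf(v)$. Thus limit models of different cofinalities are not isomorphic over their base, even when $\K$ is categorical in $\mu$.
\end{remark}

Finally, we show that Theorem \ref{main} fails as stated whenever $\mu^{\aleph_0}>\mu$. At such cardinals, having only one limit model can replace continuity in the existence theorem of \cite{MVY}.

\begin{proposition}\label{converse}
Suppose $\LS(\K)\leq\mu<\mu^{\aleph_0}$. Suppose that $\K$ is stable in $\mu$ and that $\K_\mu$ is nonempty and has amalgamation, joint embedding and no maximal model. If all limit models of cardinality $\mu$ are isomorphic, then $\K$ has a model of cardinality $\mu^{++}$.
\end{proposition}

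\begin{proof}
We first show that every non-algebraic type $p$ over a limit model $M$ has a non-algebraic extension to some universal extension of $M$. Suppose that $p$ has none.

If $A\prec_u B$, any chain in $\K_\mu$ of length less than $\mu^+$ above $A$ can be copied into $B$ over $A$. So we can choose $A_s\prec_u B_s$ for $s\in{}^{<\omega}\mu$ such that, for $\alpha<\beta<\mu$,
\[
A_s\prec_u A_{s^\frown\alpha}\prec_u B_{s^\frown\alpha}\prec_u A_{s^\frown\beta}\prec_\K B_s.
\]
For $\eta\in{}^\omega\mu$ let $A_\eta=\bigcup_nA_{\eta\rest n}$. These are limit models, and $A_\eta\prec_u A_\nu\prec_\K B_{\langle\rangle}$ whenever $\eta<\nu$ lexicographically. Transfer $p$ to $A_\eta$ by an isomorphism, and realize the resulting type by some $a_\eta\in B_{\langle\rangle}$. Then $a_\eta\notin A_\eta$. By the assumption on $p$, we have $a_\eta\in A_\nu$ for every $\nu>\eta$. So the $a_\eta$ are $\mu^{\aleph_0}$ distinct elements of a model of cardinality $\mu$, a contradiction.

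A universal extension of $M$ contains a limit model over $M$. We can therefore build continuous increasing chains $\langle N_i\mid i<\mu^+\rangle$ and $\langle N'_i\mid i<\mu^+\rangle$ in $\K_\mu$, and an element $a\in N'_0$, such that for all $i$:
\begin{itemize}
\item $N_i$ is a limit model and $N_i\prec_u N_{i+1}$;
\item $N_i\prec_\K N'_i$ and $a\notin N_i$.
\end{itemize}
Then $N=\bigcup_iN_i$ has cardinality $\mu^+$ and has a proper extension. Every model of cardinality $\mu^+$ embeds in $N$, by joint embedding and universality along a resolution. So no model of cardinality $\mu^+$ is maximal, and a strictly increasing chain of length $\mu^{++}$ gives the required model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main}, applied to the relation $E$ with one class, shows that (1) implies (3). Clearly (3) implies (2). Proposition \ref{converse} shows that (2) implies (1).
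\end{proof}

\end{document}
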